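\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\XD}{\mathfrak{X}_D}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral Decompositions without Reflexivity: Compact Approximation and the Type (B) Problem for Well-Bounded Operators}
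\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every well-bounded operator on a reflexive Banach space is of type (B), that is, it can be written as an integral with respect to a spectral family of projections. It is a long-standing open problem whether any nonreflexive space has this property.

We solve this problem. Over the real numbers, the complex numbers and the quaternions, we construct a separable nonreflexive Banach space on which every well-bounded operator is a finite linear combination of disjoint projections, and hence of type (B). The proof combines a rigidity theorem for the finite powers of a quasi-reflexive hereditarily indecomposable space with a construction of nonreflexive subspaces that fail the approximation property.

In other respects our spaces behave like spaces with a basis. They have the bounded compact approximation property, and they carry a power-bounded operator that is not mean ergodic. The mean ergodic theorem therefore detects their nonreflexivity, while the spectral theorem for well-bounded operators does not.
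\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 47B40, 47A60, 46B10, 46B28.\\
{\bf Key words and phrases.} well-bounded operators, type (B), reflexivity, hereditarily indecomposable spaces, compact approximation property.

\section{Introduction}

Smart and Ringrose introduced well-bounded operators in 1960 \cite{Smart,Ringrose} in order to obtain a spectral theorem for expansions that converge only conditionally, as Fourier series do in $L^p$ for $1<p<\infty$, $p\neq2$. A bounded operator $T$ on a Banach space $Z$ is well-bounded if there are a compact interval $[a,b]$ and a constant $\kappa$ such that
\begin{equation}\label{WB}
\|p(T)\|\leq\kappa\left(|p(a)|+\int_a^b|p'(t)|\,dt\right)
\end{equation}
for every polynomial $p$. Such an operator has a functional calculus for the absolutely continuous functions on $[a,b]$. If $Z$ is reflexive, then the calculus extends to the characteristic functions of intervals. One obtains an increasing and uniformly bounded family of projections $E(\lambda)$ with strong one-sided limits, and $T$ is the Riemann--Stieltjes integral
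\begin{equation}\label{Integral}
T=\int\lambda\,dE(\lambda).
\end{equation}

Without reflexivity this can fail. Multiplication by the variable on $C[0,1]$, for instance, is well-bounded but commutes with no nontrivial projection. The well-bounded operators that do have a representation \eqref{Integral} are said to be of type (B) \cite{BD,Spain,Dowson}. This leads to the question of the precise scope of the theorem of Smart and Ringrose:
\begin{quote}
{\em Is there a nonreflexive Banach space on which every well-bounded operator is of type (B)?}
\end{quote}
Cheng and Doust already described this as a long-standing open question in 1996 \cite{CD1}, and it is restated as open in \cite{Stoneham}.

The known results exclude large classes of spaces. Doust and deLaubenfels \cite{DdL} found a well-bounded operator that is not of type (B) on every space that contains $c_0$ or a complemented copy of $\ell^1$. Cheng and Doust \cite{CD1} did so on every space that has a complemented nonreflexive subspace with a basis. In \cite{CD2} they studied compact well-bounded operators on hereditarily indecomposable spaces and on the spaces of Pisier \cite{Pisier}, and they suggested the latter as candidates for a positive answer. Stoneham \cite{Stoneham} however constructed well-bounded operators that are not of type (B) on a class of inductive limits containing these spaces.

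In this article we show that the answer is yes. For each of the scalar fields $\rr$, $\cc$ and $\hh$, Theorem~\ref{Main} provides a separable nonreflexive space on which every well-bounded operator has the form
\begin{equation}\label{ElemIntro}
T=\lambda_1E_1+\dots+\lambda_mE_m
\end{equation}
with real numbers $\lambda_i$ and disjoint projections $E_i$. The space has finite codimension in its bidual, and its identity operator is the strong limit of a sequence of compact operators.

The proof has two parts. The first concerns a real hereditarily indecomposable space $X$. On $X$, and on its powers $X^r$, a well-bounded operator that is not of the form \eqref{ElemIntro} produces a bounded and strictly increasing sequence of finite rank projections. If this sequence converges strongly, then $X$ has the approximation property. Allexandrov, Kutzarova and Plichko \cite{AKP} used the failure of an approximation property in this way to find a separable space without a Schauder decomposition. Ara\'ujo, Azevedo, Bezerra and Barbosa \cite{Lotz} recently used it to find separable spaces, including nonreflexive ones, on which every $C_0$-semigroup is uniformly continuous. For our problem it is not enough to exclude convergent sequences of projections, because the divergent ones are precisely those that give rise to operators that are not of type (B). We observe that this difficulty disappears if $X$ is quasi-reflexive. The weak$^*$ limit of the sequence then takes values in the space itself on a subspace of finite codimension, and this suffices. Since only real polynomials enter the argument, the cases $r=2$ and $r=4$ cover complex and quaternionic scalars.

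The second part is a construction. Inside any nonreflexive space without finite cotype, we find a nonreflexive subspace that fails the approximation property but has the bounded compact approximation property. We follow Davie's version \cite{Davie} of Enflo's trace argument \cite{Enflo}, and we obtain the compact operators from weighted shifts, an idea due to Willis \cite{Willis}. Willis works with spaces of vector-valued functions, which are not available inside a hereditarily indecomposable space. We therefore arrange the construction so that it takes place in a sequence of finite-dimensional blocks and does not depend on how the ambient norm combines them. It is then applied to a quasi-reflexive hereditarily indecomposable space due to Argyros, Deliyanni and Tolias \cite{ADT}.

The compact approximations have a further consequence. Fonf, Lin and Wojtaszczyk \cite{FLW} proved that a space with a basis is reflexive if and only if every power-bounded operator on it is mean ergodic. For spaces with a basis, well-bounded operators and ergodic averages thus provide two equivalent tests of reflexivity. Our spaces carry a power-bounded operator that is not mean ergodic, so that the two tests are not equivalent in general.

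The article is organized as follows. Section~\ref{Prelim} recalls the definitions and the known results that we use. Section~\ref{Rigid} contains the rigidity theorem and Section~\ref{Construction} the construction of the subspace. We combine them in Section~\ref{MainSect}, and in Section~\ref{Conclusions} we comment on the hypotheses and on a question that remains open.

\section{Preliminaries}\label{Prelim}

Let $\ff$ be $\rr$, $\cc$ or $\hh$, where quaternionic scalars act from the right. For a Banach space $Z$ over $\ff$ we write $\BB(Z)$ for the algebra of bounded $\ff$-linear operators on $Z$ and $I$ for its identity. Subspaces are understood to be closed, and projections to be bounded.

\subsection{Well-bounded operators}

We denote by $\AC[a,b]$ the algebra of real-valued absolutely continuous functions on $[a,b]$ with the norm
\[
\|f\|_{\AC}=|f(a)|+\int_a^b|f'(t)|\,dt.
\]
Multiplication is continuous in this norm, and the polynomials are dense.

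\begin{definition}
An operator $T\in\BB(Z)$ is well-bounded if \eqref{WB} holds for some $a<b$, some $\kappa>0$ and all polynomials $p$ with real coefficients. The map $p\mapsto p(T)$ then extends to a homomorphism $f\mapsto f(T)$ from $\AC[a,b]$ to $\BB(Z)$ with $\|f(T)\|\leq\kappa\|f\|_{\AC}$. The operator is of type (B) if $f\mapsto f(T)x$ is weakly compact for every $x\in Z$.
\end{definition}

On a complex space this agrees with the usual definition, as one sees by splitting functions into real and imaginary parts. Type (B) is then equivalent to the existence of a representation \eqref{Integral}, see \cite{Spain} and \cite{Dowson}.

\begin{definition}
We call a well-bounded operator $T$ elementary if there are points $\lambda_1,\dots,\lambda_m\in[a,b]$ and projections $E_1,\dots,E_m$ in the range of its functional calculus such that $E_iE_j=0$ for $i\neq j$, $\sum_iE_i=I$ and
\begin{equation}\label{Elem}
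f(T)=\sum_{i=1}^mf(\lambda_i)E_i\qquad\forall f\in\AC[a,b].
\end{equation}
\end{definition}

An elementary operator has the form \eqref{ElemIntro}. It is of type (B) because the maps $f\mapsto f(T)x$ have finite rank.

\begin{remark}\label{Scalars}
Real polynomials in $T$ are meaningful over all three scalar fields, and they do not change if the scalars are restricted. (This is the simplest instance of the compatibility of intrinsic functional calculi with the restriction of scalars, which is developed for one-sided quaternionic spaces in \cite{Gantner}.) An $\ff$-linear operator is therefore well-bounded, or elementary, if and only if it has this property on the underlying real space. The projections in \eqref{Elem} are limits of real polynomials in $T$, and so they are automatically $\ff$-linear.
\end{remark}

\begin{notation}\label{XF}
If $X$ is a real Banach space, then $X_{\ff}=X\otimes_{\rr}\ff$ is a vector space over $\ff$. As a real vector space it is $X^r$ with $r=\dim_{\rr}\ff$. We give it the norm $\|y\|=\sup_{|q|=1}\|yq\|_{X^r}$, which is equivalent to the product norm. Every $A\in\BB(X)$ induces the operator $A\otimes I\in\BB(X_{\ff})$.
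\end{notation}

\subsection{Approximation properties and decompositions}

A Banach space $Z$ has the approximation property if $I$ can be approximated by finite rank operators, uniformly on each compact set. This is in particular the case if a sequence of finite rank operators converges strongly to $I$. A separable space has the bounded compact approximation property if a sequence of compact operators converges strongly to $I$.

A sequence $(H_m)$ of nonzero finite-dimensional subspaces is a finite-dimensional decomposition of its closed linear span if there is a constant $C$ such that
\begin{equation}\label{FDD}
\Big\|\sum_{m\leq k}x_m\Big\|\leq C\Big\|\sum_{m\leq l}x_m\Big\|\qquad\forall k\leq l,\ x_m\in H_m.
\end{equation}
The partial sum projections are then uniformly bounded and converge strongly to the identity of the span \cite[Section~1.g]{LT}.

A space has finite cotype if $(\sum_i\|x_i\|^q)^{1/q}\leq C\,\mathbb{E}\|\sum_i\varepsilon_ix_i\|$ for some $q<\infty$, some $C$ and all finite families $(x_i)$, where the $\varepsilon_i$ are independent random signs. By the Maurey--Pisier theorem \cite{MP}, a space without finite cotype contains a $(1+\varepsilon)$-isomorphic copy of $\ell_\infty^k$ for all $k$ and all $\varepsilon>0$. Having no finite cotype passes to subspaces of finite codimension, and every finite-dimensional normed space embeds almost isometrically into some $\ell_\infty^k$. We shall hence use the theorem in the following form.

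\begin{theorem}\label{MPThm}
If the real Banach space $W$ has no finite cotype, then every subspace of finite codimension in $W$ contains a $2$-isomorphic copy of every finite-dimensional normed space.
\end{theorem}

\subsection{Hereditarily indecomposable spaces}

An infinite-dimensional Banach space is hereditarily indecomposable if none of its subspaces is the topological direct sum of two infinite-dimensional subspaces \cite{GM}. This property passes to infinite-dimensional subspaces. A real Banach space $Z$ is quasi-reflexive if $\dim Z^{**}/Z<\infty$. This property passes to subspaces, duals and finite powers \cite{CY}. We call a complex or quaternionic space quasi-reflexive if the underlying real space is.

An operator is strictly singular if it is bounded below on no infinite-dimensional subspace. These operators form an operator ideal, and we denote its component in $\BB(Z)$ by $\Sing(Z)$. If $S\in\Sing(Z)$, then $I-S$ is a Fredholm operator \cite[Section~2.c]{LT}. The following theorem is due to Ferenczi \cite{Fer1}, see also \cite{Fer2}.

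\begin{theorem}\label{FerThm}
If $X$ is a real hereditarily indecomposable space, then $\BB(X)/\Sing(X)$ is a division algebra, which is isomorphic to $\rr$, $\cc$ or $\hh$.
\end{theorem}

We finally recall the space of Argyros, Deliyanni and Tolias \cite[Theorem~1.4 and Definition~3.1]{ADT}. Let $(e_i)$ be the unit vector basis of the space $c_{00}$ of finitely supported real sequences, and let $(e_i^*)$ be the coordinate functionals.

\begin{theorem}\label{ADTThm}
There is a real quasi-reflexive Banach space $\XD$ with basis $(e_i)$ whose dual $\XD^*$ is hereditarily indecomposable. It is the completion of $c_{00}$ in the norm $\|x\|=\sup_{f\in D}f(x)$, where $D\subset c_{00}$ has the following properties.
\begin{enumerate}[(i)]
\item All coordinates of all $f\in D$ lie in $[-1,1]$, and $D$ contains $\pm\sum_{i=k}^le_i^*$ for all $k\leq l$.
\item There are integers $m_j\to\infty$ and $n_j$, with $n_j>m_j^{4\log_2m_j}$ for $j>1$, such that $D$ contains $m_{2j}^{-1}\sum_{i=1}^{n_{2j}}\varepsilon_ie_i^*$ for all $j$ and all signs $\varepsilon_i$.
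\end{enumerate}
\end{theorem}

\begin{corollary}\label{WCor}
The space $W=\XD^*$ is hereditarily indecomposable, quasi-reflexive and nonreflexive, and it has no finite cotype.
\end{corollary}
\begin{proof}
By (i), the basis $(e_i)$ is normalized and the functional $x\mapsto\sum_ie_i^*(x)$ is bounded. The basis is hence not weakly null, so that $\XD$ and $W$ are not reflexive. Moreover $\|e_i^*\|=1$, while $\|\sum_{i\leq n_{2j}}\varepsilon_ie_i^*\|\leq m_{2j}$ for all signs by (ii). Cotype $q$ would imply $n_{2j}^{1/q}\leq Cm_{2j}$ for all $j$, which is false.
\end{proof}

\section{Well-bounded operators on quasi-reflexive hereditarily indecomposable spaces}\label{Rigid}

In this section all spaces are real. We first show that, on a space with few operators, a well-bounded operator is either elementary or produces an infinite chain of finite rank projections. For complex hereditarily indecomposable spaces, an analysis of this kind goes back to \cite{CD2}. Since we need real scalars and finite powers, we give a direct argument that uses only the functional calculus. Neighborhoods and supports are taken relative to $[a,b]$.

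\begin{definition}
Let $T\in\BB(Z)$ be well-bounded. The support $\Sigma(T)$ is the set of all $t\in[a,b]$ such that every neighborhood of $t$ contains the support of some $f\in\AC[a,b]$ with $f(T)\neq0$. The essential support $\Sigma_e(T)$ is defined in the same way, with the condition $f(T)\notin\Sing(Z)$ in place of $f(T)\neq0$.
\end{definition}

Both sets are closed, and $\Sigma_e(T)\subset\Sigma(T)$.

\begin{lemma}\label{SuppLem}
Let $T\in\BB(Z)$ be well-bounded and let $f\in\AC[a,b]$.
\begin{enumerate}[(i)]
\item If $\supp f\cap\Sigma(T)=\emptyset$, then $f(T)=0$.
\item If $\supp f\cap\Sigma_e(T)=\emptyset$, then $f(T)$ has finite rank.
\item If $\BB(Z)/\Sing(Z)$ is finite-dimensional, then $\Sigma_e(T)$ is finite.
\item Every accumulation point of $\Sigma(T)$ belongs to $\Sigma_e(T)$.
\item If $\Sigma(T)$ is finite, then $T$ is elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
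Let $\mathcal{J}$ be the ideal $\{0\}$ or $\Sing(Z)$, and let $\Sigma_{\mathcal J}$ be the corresponding set $\Sigma(T)$ or $\Sigma_e(T)$. Assume that $\supp f$ does not meet $\Sigma_{\mathcal J}$. We can cover $\supp f$ by finitely many open sets $U_i$ such that $h(T)\in\mathcal J$ whenever $\supp h\subset U_i$. There are Lipschitz functions $h_i$ with $\supp h_i\subset U_i$ and $\sum_ih_i=1$ on $\supp f$. Hence $f(T)=\sum_i(fh_i)(T)\in\mathcal J$. For $\mathcal J=\{0\}$ this is (i).

In the situation of (ii), we choose $g\in\AC[a,b]$ with $g=1$ on $\supp f$ and $\supp g\cap\Sigma_e(T)=\emptyset$. We have just seen that $g(T)$ is strictly singular. As $g(T)f(T)=f(T)$, it acts as the identity on the closure of $\ran f(T)$. This space is therefore finite-dimensional.

Now let $t_1,\dots,t_N$ be distinct points of $\Sigma_{\mathcal J}$ with pairwise disjoint open neighborhoods $U_1,\dots,U_N$. We choose $f_i$ with $\supp f_i\subset U_i$ and $f_i(T)\notin\mathcal J$, and then $g_i$ with $\supp g_i\subset U_i$ and $g_i=1$ on $\supp f_i$. If $\sum_jc_jf_j(T)\in\mathcal J$, then multiplication by $g_i(T)$ gives $c_if_i(T)\in\mathcal J$, and so $c_i=0$. The operators $f_i(T)$ are thus linearly independent modulo $\mathcal J$. For $\mathcal J=\Sing(Z)$ this proves (iii).

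If $t\notin\Sigma_e(T)$, we choose $g$ with $\supp g\cap\Sigma_e(T)=\emptyset$ and $g=1$ on an open neighborhood $U$ of $t$. By (ii), the space $g(T)\BB(Z)g(T)$ is finite-dimensional. It contains $f(T)$ whenever $\supp f\subset U$. The previous paragraph with $\mathcal J=\{0\}$ shows that $U\cap\Sigma(T)$ is finite, and (iv) follows.

Finally, let $\Sigma(T)=\{\lambda_1,\dots,\lambda_m\}$. For $\delta>0$, let $g_{i,\delta}(t)$ be equal to $1$ for $|t-\lambda_i|\leq\delta$, equal to $0$ for $|t-\lambda_i|\geq2\delta$, and affine in between. By (i), the operator $E_i=g_{i,\delta}(T)$ does not depend on $\delta$ if $\delta$ is small, and the $E_i$ are disjoint projections with sum $I$. For $f\in\AC[a,b]$ we have
\[
\big\|(f-f(\lambda_i))g_{i,\delta}\big\|_{\AC}\leq\int_{|t-\lambda_i|\leq2\delta}|f'(t)|\,dt+3\sup_{|t-\lambda_i|\leq2\delta}|f(t)-f(\lambda_i)|,
\]
which tends to $0$ as $\delta\to0$. Hence $f(T)E_i=f(\lambda_i)E_i$, and summation yields \eqref{Elem}.
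\end{proof}

\begin{proposition}\label{ChainProp}
Assume that $\BB(Z)/\Sing(Z)$ is finite-dimensional and that $T\in\BB(Z)$ is well-bounded but not elementary. Then there is a bounded sequence of finite rank projections $P_k\in\BB(Z)$ such that
\begin{equation}\label{Chain}
P_kP_l=P_lP_k=P_k\quad\text{and}\quad P_k\neq P_l\qquad\forall k<l.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{SuppLem}, the set $\Sigma(T)$ is infinite, and its accumulation points lie in the finite set $\Sigma_e(T)$. Let $\lambda$ be one of them. We assume that $\Sigma(T)$ accumulates at $\lambda$ from the right, as the other case is symmetric. We can choose $c\in(\lambda,b)$ such that $c\notin\Sigma(T)$ and $(\lambda,c]\cap\Sigma_e(T)=\emptyset$. The set $\Sigma(T)\cap(\lambda,c]$ then consists of a sequence $t_1>t_2>\dots$ that converges to $\lambda$.

Let $f_k$ be a continuous piecewise affine function of total variation $2$ that equals $1$ on a neighborhood of $[t_k,t_1]$ and is supported in $(t_{k+1},c)$. We set $P_k=f_k(T)$. Then $\|P_k\|\leq2\kappa$, and $P_k$ has finite rank by Lemma~\ref{SuppLem}(ii). For $k\leq l$, the function $f_kf_l-f_k$ vanishes on a neighborhood of $\Sigma(T)$, so that $P_kP_l=P_lP_k=P_k$ by Lemma~\ref{SuppLem}(i). In particular, $P_k$ is a projection.

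If $k<l$, then $f_l-f_k=1$ near $t_l$. As $t_l\in\Sigma(T)$, there is a function $h$ with $(f_l-f_k)h=h$ and $h(T)\neq0$. Hence $P_k\neq P_l$.
\end{proof}

The sequence $(P_k)$ need not converge strongly. The next lemma shows that this does no harm in a quasi-reflexive space.

\begin{lemma}\label{QRLem}
Let $Z$ be quasi-reflexive and let $(P_k)$ be a bounded sequence of projections on $Z$ with increasing ranges. Then the closure $Y$ of $\bigcup_k\ran P_k$ is complemented in $Z$, and $P_ky\to y$ for all $y\in Y$.
\end{lemma}
\begin{proof}
The convergence holds on $\bigcup_k\ran P_k$ and hence on $Y$. We fix a free ultrafilter on $\nn$ and define $Px\in Z^{**}$ as the weak$^*$ limit of $(P_kx)$ along it. This gives a bounded operator $P:Z\to Z^{**}$ with $Py=y$ for $y\in Y$. The space
\[
Z_0=\{x\in Z:Px\in Z\}
\]
is the kernel of a bounded operator from $Z$ to $Z^{**}/Z$. It is therefore closed and of finite codimension, and it contains $Y$. If $x\in Z_0$, then $Px$ is a weak cluster point in $Z$ of a sequence in $Y$, and so $Px\in Y$. Thus $P|_{Z_0}$ is a projection of $Z_0$ onto $Y$. Since $Z_0$ is complemented in $Z$, so is $Y$.
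\end{proof}

\begin{theorem}\label{RigidThm}
Let $X$ be a real quasi-reflexive hereditarily indecomposable space that fails the approximation property. For every $r\in\nn$, every well-bounded operator on $X^r$ is elementary.
\end{theorem}
\begin{proof}
An operator on $Z=X^r$ is an $r\times r$ matrix of operators on $X$, and it is strictly singular if and only if all its entries are. Theorem~\ref{FerThm} hence implies $\dim\BB(Z)/\Sing(Z)\leq4r^2$.

Assume that some well-bounded operator on $Z$ is not elementary, and let $(P_k)$ be the sequence obtained from Proposition~\ref{ChainProp}. By Lemma~\ref{QRLem}, there is a projection $\Pi$ of $Z$ onto the closure $Y$ of $\bigcup_k\ran P_k$. Because of \eqref{Chain}, the space $Y$ is infinite-dimensional. Therefore $\Pi$ is not strictly singular, and neither is one of its entries $\Pi_{ij}$.

By Theorem~\ref{FerThm}, there is an operator $U\in\BB(X)$ such that $I-U\Pi_{ij}$ is strictly singular. Thus $U\Pi_{ij}$ is a Fredholm operator, and we find $U'\in\BB(X)$ such that $F=I-U'U\Pi_{ij}$ has finite rank. As $\Pi_{ij}$ factors through $Y$, we obtain
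\[
I=F+BA
\]
with bounded operators $A:X\to Y$ and $B:Y\to X$. The finite rank operators $F+BP_kA$ then converge strongly to $I$ on $X$. This contradicts the failure of the approximation property.
\end{proof}

\section{Nonreflexive subspaces with compact but no finite rank approximations}\label{Construction}

Throughout this section, $W$ is a real nonreflexive Banach space without finite cotype. We construct a space $X$ that is isomorphic to a nonreflexive subspace of $W$ and fails the approximation property. We have no information on how the norm of $W$ combines different finite-dimensional blocks. All our estimates will therefore rely only on the triangle inequality and on the boundedness of partial sum projections.

\subsection{The construction}

The first lemma is a variant of Mazur's selection of basic sequences, carried out in the bidual.

\begin{lemma}\label{EmbLem}
Let $(F_n,|\cdot|_n)$, $n\in\nn$, be nonzero finite-dimensional normed spaces. There is a Banach space $V$, isomorphic to a subspace of $W$, with the following properties.
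\begin{enumerate}[(i)]
\item $V$ contains each $F_n$, and $|u|_n\leq\|u\|\leq2|u|_n$ for $u\in F_n$.
\item There are vectors $v_n\in V$ with $\|v_n\|\leq3$ such that $F_1,\rr v_1,F_2,\rr v_2,\dots$ is a finite-dimensional decomposition of $V$.
\item There is a functional $\varphi\in V^*$ with $\varphi(v_n)=1$ and $\varphi|_{F_n}=0$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose $z\in W^{**}\setminus W$ with $\|z\|=1$, and $\varphi\in W^{***}$ with $\varphi|_W=0$ and $\varphi(z)=1$. Starting from $H_0=\rr z$, we define subspaces $H_m$ of $W^{**}$ inductively. Given $H_0,\dots,H_{m-1}$, there is a finite subset $\Phi$ of the unit ball of $W^*$ such that
\[
\|x\|\leq(1+2^{-m})\max_{f\in\Phi}|x(f)|\qquad\forall x\in H_0+\dots+H_{m-1}.
\]
If $m=2n-1$, then Theorem~\ref{MPThm} provides a copy $H_m\subset W$ of $F_n$ that satisfies (i) and is annihilated by $\Phi$. If $m=2n$, then Helly's lemma provides $w_n\in W$ with $\|w_n\|\leq2$ and $f(w_n)=z(f)$ for $f\in\Phi$. We then set $v_n=z-w_n$ and $H_m=\rr v_n$. In both cases
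\[
\|x\|\leq(1+2^{-m})\|x+y\|\qquad\forall x\in H_0+\dots+H_{m-1},\ y\in H_m.
\]
Hence $(H_m)_{m\geq0}$ satisfies \eqref{FDD}.

Let $V$ be the closed span of the spaces $H_m$ with $m\geq1$. The properties (i)--(iii) hold by construction. The map $x\mapsto x-\varphi(x)z$ is bounded below on $V$ because $\rr z\oplus V$ is a topological direct sum. It fixes each $F_n$ and sends $v_n$ to $-w_n$, and so it maps $V$ isomorphically into $W$.
\end{proof}

We now fix three sequences of powers of two by the recursion
\begin{equation}\label{Param}
\Lambda_n=2^{n(K_1+\dots+K_{n-1})},\qquad K_n=2^{n+2}\Lambda_n,\qquad d_n=K_n^8,
\end{equation}
which starts with $\Lambda_1=1$ and $K_1=8$. Since $K_{n+1}\geq2K_n$ and $n+3\leq K_n$, we have
\[
\log_2K_{n+1}=n+3+(n+1)(K_1+\dots+K_n)\leq3K_n^2.
\]
Thus $\log_2(32\,d_{n+1}^4)\leq5+96K_n^2<K_n^6/8$, and in particular
\begin{equation}\label{Growth}
32\,d_{n+1}^4<\exp\left(\frac{d_n}{8K_n^2}\right).
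\end{equation}
The next lemma adapts the random choices in \cite{Davie} to this rapid growth.

\begin{lemma}\label{CharLem}
There are finite sets $G_n$ and functions
\[
a_{n,1},\dots,a_{n,d_n},\ b_{n,1},\dots,b_{n,d_{n+1}}:G_n\to\{-1,1\},\qquad n\in\nn,
\]
which for each $n$ form an orthonormal system with respect to the uniform probability on $G_n$, such that
\begin{equation}\label{Est1}
\Bigg|\frac1{d_{n+1}}\sum_{j=1}^{d_{n+1}}b_{n,j}(g)b_{n,j}(h)-\frac1{d_n}\sum_{j=1}^{d_n}a_{n,j}(g)a_{n,j}(h)\Bigg|\leq\frac1{K_n}
\end{equation}
for all $n\geq1$ and $g,h\in G_n$, and such that
\begin{equation}\label{Est2}
\Bigg|\frac1{d_n}\sum_{j=1}^{d_n}b_{n-1,j}(g)a_{n,j}(h)\Bigg|\leq\frac1{K_n}
\end{equation}
for all $n\geq2$, $g\in G_{n-1}$ and $h\in G_n$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, the modulus of the average of $d$ independent random signs exceeds $\delta$ with probability at most $2\exp(-d\delta^2/2)$.

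Let $G_n$ be the power of the group $\mathbb{Z}/2\mathbb{Z}$ that has $4d_{n+1}^2$ elements. We choose characters $\tau_{n,1},\dots,\tau_{n,d_n}$ and $b_{n,1},\dots,b_{n,d_{n+1}}$ of $G_n$ independently and uniformly. The probability that two of them coincide is less than $(2d_{n+1})^2/(2|G_n|)=1/2$. At a fixed $g\neq0$, their values are independent random signs. The probability that one of the averages
\[
\frac1{d_n}\sum_j\tau_{n,j}(g),\qquad\frac1{d_{n+1}}\sum_jb_{n,j}(g)
\]
has modulus greater than $1/(2K_n)$ for some $g\neq0$ is hence at most
\[
4|G_n|\exp\big(-d_n/(8K_n^2)\big),
\]
which is less than $1/2$ by \eqref{Growth}. At $g=0$ both averages equal $1$. We can therefore fix distinct characters for which the two averages differ by at most $1/K_n$ at every point of $G_n$.

We set $a_{n,j}=\varepsilon_{n,j}\tau_{n,j}$ with signs $\varepsilon_{n,j}$. For any choice of the signs, the system is orthonormal and satisfies \eqref{Est1}, because $a_{n,j}(g)a_{n,j}(h)=\tau_{n,j}(g+h)$ and $b_{n,j}(g)b_{n,j}(h)=b_{n,j}(g+h)$. If $n\geq2$ and the signs $\varepsilon_{n,j}$ are chosen at random, then \eqref{Est2} fails for some pair $(g,h)$ with probability at most
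\[
2|G_{n-1}||G_n|\exp\big(-d_n/(2K_n^2)\big),
\]
which is less than $1$, again by \eqref{Growth}.
\end{proof}

Davie's space is built from such systems with scalar coefficients. We instead take the coefficients from spaces that carry commuting shifts of small norm.

\begin{notation}
Let $A_n=\prod_{k=1}^{n-1}\{0,\dots,K_k-1\}$, so that $A_1$ is a single point, and write $|\alpha|=\alpha_1+\dots+\alpha_{n-1}$ for $\alpha\in A_n$. Let $M_n$ be the space of real functions on $A_n$ with the norm
\[
\|m\|_{M_n}=\sum_{\alpha\in A_n}2^{-n|\alpha|}|m(\alpha)|.
\]
We set $\eta_n(m)=\sum_\alpha m(\alpha)$ and denote by $\xi_n\in M_n$ the constant function $1/|A_n|$. For $m\in M_{n+1}$ and $0\leq c<K_n$, we define the slice $m^{(c)}=m(\cdot,c)\in M_n$, and we set $\pi_nm=\sum_cm^{(c)}$.

For $N<n$, the operator $D_N$ on $M_n$ is the shift in the $N$-th variable. That is, $(D_Nm)(\alpha)=0$ if $\alpha_N=0$, and otherwise
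\[
(D_Nm)(\alpha)=m(\alpha_1,\dots,\alpha_N-1,\dots,\alpha_{n-1}).
\]
\end{notation}

It is immediate from these definitions that
\begin{gather}
\|\eta_n\|\leq\Lambda_n,\qquad\|\xi_n\|_{M_n}\leq1,\qquad\|D_N\|_{\BB(M_n)}\leq2^{-n},\label{Norms}\\
\eta_n(\xi_n)=1,\qquad\eta_n\pi_n=\eta_{n+1},\qquad\xi_{n+1}^{(c)}=\frac{\xi_n}{K_n},\qquad\pi_n\xi_{n+1}=\xi_n.\label{Ident}
\end{gather}

Let $F_n$ be the space of all functions $u:G_n\times\{*,0,\dots,K_n-1\}\to M_n$, where $*$ is an additional index, and let $|u|_n$ be the maximum of the $M_n$-norms of the values of $u$. We apply Lemma~\ref{EmbLem} to these spaces and obtain $V$, $(v_n)$ and $\varphi$. We denote by $Q_n$ the coordinate projection of $V$ onto $F_n$, and by $P_N$ the partial sum projection onto the span of all $F_n$ and $v_n$ with $n<N$. In particular $P_1=0$. There is a constant $C$ such that
\[
\|P_N\|\leq C\quad\text{and}\quad|Q_nx|_n\leq C\|x\|\qquad\forall N,n\in\nn,\ x\in V.
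\]
If $\Delta$ is an operator on $F_n$ with operator norm $|\Delta|_n$, then $\|\Delta Q_n\|\leq2C|\Delta|_n$.

\begin{definition}\label{XDef}
Let $L$ be the vector space of all families $x=(x_{n,j})$, where $n\in\nn$, $1\leq j\leq d_n$ and $x_{n,j}\in M_n$, with finitely many nonzero entries. For $x\in L$ we define $J_nx\in F_n$ by
\begin{align*}
(J_nx)(g,*)&=\sum_{j=1}^{d_n}a_{n,j}(g)\,x_{n,j}+\sum_{j=1}^{d_{n+1}}b_{n,j}(g)\,\pi_nx_{n+1,j},\\
(J_nx)(g,c)&=\sum_{j=1}^{d_{n+1}}b_{n,j}(g)\,x_{n+1,j}^{(c)}\qquad(0\leq c<K_n),
\end{align*}
and we set $Jx=\sum_nJ_nx\in V$. The space $X$ is the closed linear span in $V$ of $J(L)$ and the vectors $v_n$, $n\in\nn$.
\end{definition}

The space $X$ is separable and isomorphic to a subspace of $W$. It is not reflexive. Indeed, a weak cluster point of the bounded sequence $(v_n)$ would have all its coordinates equal to zero, although $\varphi$ would take the value $1$ on it.

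\subsection{Approximation of the identity}

\begin{proposition}\label{CAPProp}
The space $X$ has the bounded compact approximation property.
\end{proposition}
\begin{proof}
Fix $N\in\nn$ and define $\Gamma_N:L\to L$ by
\[
(\Gamma_Nx)_{n,j}=\begin{cases}x_{n,j}&\text{if }n\leq N,\\D_Nx_{n,j}&\text{if }n>N.\end{cases}
\]
We compute $J_n\Gamma_Nx$ in terms of $J_nx$. If $n<N$, then $J_n\Gamma_Nx=J_nx$. If $n>N$, then $D_N$ commutes with taking slices and with $\pi_n$. Hence $J_n\Gamma_Nx=\Delta_{N,n}J_nx$, where $\Delta_{N,n}$ applies $D_N$ to each value of a function in $F_n$.

For $n=N$, we observe that $D_N$ acts on $M_{N+1}$ in the last variable, so that
\[
(D_Nm)^{(0)}=0,\qquad(D_Nm)^{(c)}=m^{(c-1)},\qquad\pi_ND_Nm=\pi_Nm-m^{(K_N-1)}
\]
for $1\leq c<K_N$. Therefore $J_N\Gamma_Nx=\Delta_{N,N}J_Nx$, where $\Delta_{N,N}$ is the operator on $F_N$ given by $(\Delta_{N,N}u)(g,0)=0$ and
\[
(\Delta_{N,N}u)(g,c)=u(g,c-1),\qquad(\Delta_{N,N}u)(g,*)=u(g,*)-u(g,K_N-1).
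\]
By this formula and by \eqref{Norms}, we have
\begin{equation}\label{DeltaEst}
|\Delta_{N,N}|_N\leq2\qquad\text{and}\qquad|\Delta_{N,n}|_n\leq2^{-n}\quad\forall n>N.
\end{equation}
The series in
\begin{equation}\label{RN}
R_N=P_N+\sum_{n=N}^\infty\Delta_{N,n}Q_n
\end{equation}
hence converges absolutely, and $R_N$ is a compact operator on $V$ with $\|R_N\|\leq7C$. We have shown that $R_NJx=J\Gamma_Nx$ for $x\in L$, and $R_Nv_k$ is either $v_k$ or $0$. Thus $R_N$ leaves $X$ invariant. Finally, $R_N$ is the identity on $F_n$ and on $v_n$ if $n<N$, so that $R_N\to I$ strongly.
\end{proof}

\begin{proposition}\label{APProp}
The space $X$ fails the approximation property.
\end{proposition}
\begin{proof}
For $g\in G_n$ we define $\psi_{n,g}\in X^*$ by
\[
\psi_{n,g}(y)=\eta_n\big((Q_ny)(g,*)\big).
\]
Then $\|\psi_{n,g}\|\leq C\Lambda_n$ by \eqref{Norms}. We denote the average over $g\in G_n$ by $\mathbb{E}_g$ and set $u_{n,j}^*=\mathbb{E}_g\,a_{n,j}(g)\psi_{n,g}$. The orthonormality in Lemma~\ref{CharLem} gives
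\[
u_{n,j}^*(Jx)=\eta_n(x_{n,j})\qquad\text{and}\qquad u_{n,j}^*(v_k)=0.
\]
In the same way, the functional $\mathbb{E}_g\,b_{n,j}(g)\psi_{n,g}$ vanishes on each $v_k$ and takes the value $\eta_n(\pi_nx_{n+1,j})=\eta_{n+1}(x_{n+1,j})$ at $Jx$. On $X$ we thus have the second representation
\begin{equation}\label{Second}
u_{n+1,j}^*=\mathbb{E}_g\,b_{n,j}(g)\psi_{n,g}.
\end{equation}

Let $u_{n,j}\in X$ be the image under $J$ of the family whose only nonzero entry is $\xi_n$ in the position $(n,j)$. For $T\in\BB(X)$ we set
\[
t_n(T)=\frac1{d_n}\sum_{j=1}^{d_n}u_{n,j}^*(Tu_{n,j}).
\]
Then $t_n(I)=1$. From \eqref{Second} and the definition of $u_{n,j}^*$, we deduce
\begin{equation}\label{Diff}
t_{n+1}(T)-t_n(T)=\mathbb{E}_g\,\psi_{n,g}(Ty_{n,g})
\end{equation}
with
\[
y_{n,g}=\frac1{d_{n+1}}\sum_{j=1}^{d_{n+1}}b_{n,j}(g)u_{n+1,j}-\frac1{d_n}\sum_{j=1}^{d_n}a_{n,j}(g)u_{n,j}.
\]

The vector $y_{n,g}$ has nonzero coordinates at most in $F_{n-1}$, $F_n$ and $F_{n+1}$, where the first of these is absent if $n=1$. We compute them with \eqref{Ident}.
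\begin{itemize}
\item In $F_{n-1}$, the value at $(h,*)$ is $-d_n^{-1}\sum_jb_{n-1,j}(h)a_{n,j}(g)\,\xi_{n-1}$, and the value at $(h,c)$ is the same vector divided by $K_{n-1}$. By \eqref{Est2}, these have norm at most $1/K_n$.
\item In $F_n$, the value at $(h,*)$ is $\xi_n$ multiplied by the difference that is estimated in \eqref{Est1}. The value at $(h,c)$ is $d_{n+1}^{-1}\sum_jb_{n,j}(g)b_{n,j}(h)\,\xi_n/K_n$. Both have norm at most $1/K_n$.
\item In $F_{n+1}$, the value at $(h,*)$ is $d_{n+1}^{-1}\sum_jb_{n,j}(g)a_{n+1,j}(h)\,\xi_{n+1}$, which has norm at most $1/K_{n+1}$ by \eqref{Est2}. The value at $(h,c)$ is $0$.
\end{itemize}
Altogether $\|y_{n,g}\|\leq6/K_n$, and so $\Lambda_n\|y_{n,g}\|\leq6\cdot2^{-n-2}$ by \eqref{Param}. The set
\[
\mathcal{K}=\{0\}\cup\{u_{1,j}:1\leq j\leq d_1\}\cup\{n^2\Lambda_ny_{n,g}:n\in\nn,\ g\in G_n\}
\]
is therefore compact. By \eqref{Diff}, the limit $t(T)=\lim_nt_n(T)$ exists and satisfies
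\begin{equation}\label{TraceEst}
|t(T)|\leq C\Big(1+\sum_{n=1}^\infty n^{-2}\Big)\sup_{y\in\mathcal K}\|Ty\|\leq3C\sup_{y\in\mathcal K}\|Ty\|.
\end{equation}

If $y$ belongs to the linear span of $J(L)$ and the vectors $v_k$, then $u_{n,j}^*(y)=0$ for all sufficiently large $n$ and all $j$. Thus $t$ vanishes on every rank one operator whose range is spanned by such a vector. By density and \eqref{TraceEst}, it vanishes on every finite rank operator $F$. We conclude that
\[
1=t(I-F)\leq3C\sup_{y\in\mathcal K}\|y-Fy\|,
\]
and so $I$ cannot be approximated by finite rank operators uniformly on $\mathcal K$.
\end{proof}

\begin{remark}
For $n>N$ we have $t_n(R_N|_X)=\eta_n(D_N\xi_n)=1-1/K_N$. The compact operator $R_N|_X$ is hence not a norm limit of finite rank operators on $X$, although $R_N$ is such a limit on $V$.
\end{remark}

\subsection{An operator that is not mean ergodic}

An operator $T$ is mean ergodic if the averages $\frac1k\sum_{l=0}^{k-1}T^l$ converge strongly. The counterexamples in \cite{CD1} and \cite{FLW} are built from projections associated with a basis. In the ergodic setting, the operators $R_N$ turn out to be an adequate substitute.

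\begin{proposition}\label{ErgProp}
There is a compact operator $S$ on $X$ such that $I-S$ is power-bounded but not mean ergodic.
\end{proposition}
\begin{proof}
We work on $V$ and restrict to $X$ at the end. The operators
\[
\Pi_Nx=P_Nx-\varphi(P_Nx)v_N
\]
are uniformly bounded and satisfy $\varphi\circ\Pi_N=0$. For $n<N$, the operator $\Pi_N$ is the identity on $F_n$ and sends $v_n$ to $v_n-v_N$. For $n\geq N$, it annihilates $F_n$ and $v_n$. It follows that $\Pi_N\Pi_M=\Pi_{\min(N,M)}$.

Let $\gamma_n=(9/10)^n$ and $c_N=\gamma_{N-1}-\gamma_N=\gamma_N/9$, so that $\sum_{N>n}c_N=\gamma_n$ for $n\geq0$. We define
\[
Sx=\sum_{N=1}^\infty c_N\big(R_Nx-\varphi(P_Nx)v_N\big).
\]
This operator is compact and leaves $X$ invariant. By \eqref{RN}, we have
\[
S=S_0+\sum_{n=1}^\infty\Theta_nQ_n\qquad\text{with}\qquad S_0=\sum_{N=1}^\infty c_N\Pi_N,\quad\Theta_n=\sum_{N=1}^nc_N\Delta_{N,n}.
\]
In particular $\varphi\circ S=0$. From \eqref{DeltaEst} we obtain
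\begin{equation}\label{ThetaEst}
|\Theta_n|_n\leq2c_n+(1-\gamma_{n-1})2^{-n}=\left(\frac29+(1-\gamma_{n-1})\Big(\frac59\Big)^n\right)\gamma_n\leq\frac{\gamma_n}2.
\end{equation}

Set $T=I-S$ and $T_0=I-S_0=\sum_Nc_N(I-\Pi_N)$. The operators $I-\Pi_N$ form a bounded set that is closed under multiplication, and $\sum_Nc_N=1$. Hence $T_0$ is power-bounded. The operators $T$ and $T_0$ leave the closed span of the vectors $v_n$ invariant and agree on it. On $F_n$ they act as $(1-\gamma_n)I-\Theta_n$ and $(1-\gamma_n)I$. For $k\geq1$ we therefore have
\[
T^k-T_0^k=\sum_{n=1}^\infty\Big(\big((1-\gamma_n)I-\Theta_n\big)^k-(1-\gamma_n)^kI\Big)Q_n.
\]
Using \eqref{ThetaEst} and $\gamma_n=10(\gamma_n-\gamma_{n+1})$, we find
\begin{align*}
\|T^k-T_0^k\|&\leq2C\sum_{n=1}^\infty k\,\frac{\gamma_n}2\Big(1-\frac{\gamma_n}2\Big)^{k-1}\\
&\leq20C\sum_{n=1}^\infty\int_{\gamma_{n+1}/2}^{\gamma_n/2}k(1-s)^{k-1}\,ds\leq20C.
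\end{align*}
Thus $T$ is power-bounded.

Let us show that $S$ is injective. We have $Q_nS=(\gamma_nI+\Theta_n)Q_n$, and $\gamma_nI+\Theta_n$ is invertible on $F_n$ by \eqref{ThetaEst}. If $Sx=0$, then $Q_nx=0$ for all $n$, and in turn $S_0x=0$. Since $\Pi_1=0$ and
\[
(\Pi_{N+1}-\Pi_N)S_0=\gamma_N(\Pi_{N+1}-\Pi_N),
\]
we obtain $\Pi_Nx=0$ for all $N$. Therefore $P_Nx=P_N\Pi_Nx=0$ for all $N$, and so $x=0$.

If the averages $\frac1k\sum_{l=0}^{k-1}T^lv_1$ converged, then their limit $x$ would be fixed by the power-bounded operator $T$, and hence $x=0$. But $\varphi\circ T=\varphi$ implies $\varphi(x)=\varphi(v_1)=1$. As $v_1\in X$, the restriction of $T$ to $X$ is not mean ergodic.
\end{proof}

\section{Nonreflexive spaces on which every well-bounded operator is of type (B)}\label{MainSect}

We can now answer the question stated in the introduction.

\begin{theorem}\label{Main}
Let $\ff$ be $\rr$, $\cc$ or $\hh$. There is a separable, quasi-reflexive and nonreflexive Banach space $Z$ over $\ff$ with the following properties.
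\begin{enumerate}[(i)]
\item Every well-bounded operator on $Z$ is a finite real linear combination of disjoint projections and is of type (B).
\item $Z$ has the bounded compact approximation property.
\item There is a compact operator $S$ on $Z$ such that $I-S$ is power-bounded but not mean ergodic.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{WCor}, the construction of Section~\ref{Construction} applies to $W=\XD^*$. The resulting space $X$ is separable and nonreflexive, and it fails the approximation property by Proposition~\ref{APProp}. As it is isomorphic to an infinite-dimensional subspace of $W$, it is quasi-reflexive and hereditarily indecomposable.

Let $Z=X_{\ff}$ as in Notation~\ref{XF}. The underlying real space is isomorphic to $X^r$ with $r\in\{1,2,4\}$, so that $Z$ is separable, quasi-reflexive and nonreflexive. Every well-bounded operator on $Z$ is elementary by Theorem~\ref{RigidThm} and Remark~\ref{Scalars}, which gives (i). For (ii) and (iii), we apply the map $A\mapsto A\otimes I$ to the operators of Propositions~\ref{CAPProp} and~\ref{ErgProp}.
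\end{proof}

\begin{corollary}
The property that every well-bounded operator is of type (B) does not characterize reflexivity, even among separable complex Banach spaces with the bounded compact approximation property. Nor does it imply that every power-bounded operator is mean ergodic.
\end{corollary}

\section{Concluding Remarks}\label{Conclusions}

The failure of the approximation property cannot simply be dropped from Theorem~\ref{RigidThm}. The space $\XD$ is itself quasi-reflexive and hereditarily indecomposable \cite{ADT}, but it is nonreflexive and has a basis, so that the construction in \cite{CD1} applies to it. For the same reason, the property in Theorem~\ref{Main}(i) does not pass to subspaces: our space $X$ contains the nonreflexive subspace with basis $(v_n)$.

Theorem~\ref{Main}(ii) shows that what matters is the difference between finite rank operators and compact operators. A compact projection has finite rank, and so the trace $t$ in the proof of Proposition~\ref{APProp} annihilates it. A general compact operator need not be annihilated by $t$. This leaves enough room for the ergodic construction in Proposition~\ref{ErgProp}, but none for an infinite spectral family.

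For $r=1$, the hypothesis of Theorem~\ref{RigidThm} can be weakened. The infinite-dimensional complemented subspace $Y$ in its proof then has finite codimension in $X$, and the ranges of $P_1$ and of the differences $P_{k+1}-P_k$ form a finite-dimensional decomposition of $Y$. It is thus enough to assume that $X$ has no finite-dimensional decomposition. A nonreflexive, quasi-reflexive and hereditarily indecomposable space with the approximation property but without such a decomposition would consequently give an example with the approximation property. We do not know whether such a space exists, nor whether any nonreflexive space with the approximation property has only well-bounded operators of type (B).

\begin{thebibliography}{99}

\bibitem{AKP} G. Allexandrov, D. Kutzarova and A. Plichko, A separable space with no Schauder decomposition, {\em Proc. Amer. Math. Soc.} 127 (1999), 2805--2806.

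\bibitem{Lotz} G. Ara\'ujo, M. Azevedo, F. Bezerra and A. Barbosa, The Lotz property in weakly compactly generated spaces, preprint (2026), arXiv:2609.38396.

\bibitem{ADT} S. A. Argyros, I. Deliyanni and A. G. Tolias, Hereditarily indecomposable Banach algebras of diagonal operators, {\em Israel J. Math.} 181 (2011), 65--110. Numbering as in arXiv:0902.1646.

\bibitem{BD} E. Berkson and H. R. Dowson, On uniquely decomposable well-bounded operators, {\em Proc. London Math. Soc.} (3) 22 (1971), 339--358.

\bibitem{CD1} Q. Cheng and I. Doust, Well-bounded operators on nonreflexive Banach spaces, {\em Proc. Amer. Math. Soc.} 124 (1996), 799--808.

\bibitem{CD2} Q. Cheng and I. Doust, Compact well-bounded operators, {\em Glasgow Math. J.} 43 (2001), 467--475.

\bibitem{CY} P. Civin and B. Yood, Quasi-reflexive spaces, {\em Proc. Amer. Math. Soc.} 8 (1957), 906--911.

\bibitem{Davie} A. M. Davie, The approximation problem for Banach spaces, {\em Bull. London Math. Soc.} 5 (1973), 261--266.

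\bibitem{DdL} I. Doust and R. deLaubenfels, Functional calculus, integral representations, and Banach space geometry, {\em Quaestiones Math.} 17 (1994), 161--171.

\bibitem{Dowson} H. R. Dowson, {\em Spectral Theory of Linear Operators}, London Math. Soc. Monographs 12, Academic Press, London, 1978.

\bibitem{Enflo} P. Enflo, A counterexample to the approximation problem in Banach spaces, {\em Acta Math.} 130 (1973), 309--317.

\bibitem{Fer1} V. Ferenczi, Hereditarily finitely decomposable Banach spaces, {\em Studia Math.} 123 (1997), 135--149.

\bibitem{Fer2} V. Ferenczi, Uniqueness of complex structure and real hereditarily indecomposable Banach spaces, {\em Adv. Math.} 213 (2007), 462--488.

\bibitem{FLW} V. P. Fonf, M. Lin and P. Wojtaszczyk, Ergodic characterizations of reflexivity of Banach spaces, {\em J. Funct. Anal.} 187 (2001), 146--162.

\bibitem{Gantner} J. Gantner, Operator theory on one-sided quaternionic linear spaces: intrinsic $S$-functional calculus and spectral operators, {\em Mem. Amer. Math. Soc.} 267 (2020), no. 1297.

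\bibitem{GM} W. T. Gowers and B. Maurey, The unconditional basic sequence problem, {\em J. Amer. Math. Soc.} 6 (1993), 851--874.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach Spaces I. Sequence Spaces}, Springer, Berlin, 1977.

\bibitem{MP} B. Maurey and G. Pisier, S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach, {\em Studia Math.} 58 (1976), 45--90.

\bibitem{Pisier} G. Pisier, Counterexamples to a conjecture of Grothendieck, {\em Acta Math.} 151 (1983), 181--208.

\bibitem{Ringrose} J. R. Ringrose, On well-bounded operators, {\em J. Austral. Math. Soc.} 1 (1960), 334--343.

\bibitem{Smart} D. R. Smart, Conditionally convergent spectral expansions, {\em J. Austral. Math. Soc.} 1 (1960), 319--333.

\bibitem{Spain} P. G. Spain, On well-bounded operators of type (B), {\em Proc. Edinburgh Math. Soc.} (2) 18 (1972), 35--48.

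\bibitem{Stoneham} A. Stoneham, Constructing well-bounded operators not of type (B) on a class of inductive limits, arXiv:2208.08633 (2022).

\bibitem{Willis} G. Willis, The compact approximation property does not imply the approximation property, {\em Studia Math.} 103 (1992), 99--108.

\end{thebibliography}

\end{document}
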